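# Disorder tolerance of Nagaoka ferromagnetism in tunnel-coupled optical microtraps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunnel-coupled optical tweezers realize the Fermi-Hubbard model with programmable geometry, and their size is limited by disorder in the trap depths. Nagaoka ferromagnetism has been suggested as a strongly interacting target for which this disorder is unimportant. Here, the repulsion $U_c$ needed for a saturated ferromagnet with one hole is shown to equal an explicit one-particle quantity, up to factors independent of the array size. This holds for every locally connected geometry and every bounded pattern of site energies. For a clean square array with $N=L^2$ sites and tunneling $t$, $U_c$ is of order $tN^3$. Offsets on the edge tweezers lower it to order $tN^2$, which no planar array can improve. Weak Gaussian depth errors of standard deviation $W$ multiply this optimum by $\exp[\Theta(g\sqrt{\ln g})]$ at large $g=WL/t$. The disorder tolerance is therefore of order $t/L$, rather than $t$.

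## I. Introduction

Optical tweezers allow Hubbard systems to be built site by site. Spar et al. [1] prepared an eight-site fermionic chain, and Yan et al. [2] extended the method to two dimensions. In their review of the platform, Zhu et al. [3] identify depth disorder as a central obstacle to larger arrays. The working criterion is that the disorder be smaller than the tunneling, or about 0.5% of the trap depth. They also suggest that disorder becomes negligible at large $U/t$, and name Nagaoka ferromagnetism as an application.

Nagaoka [4] and Tasaki [5] proved that one hole polarizes all spins at $U=\infty$, and Bobrow et al. [6] classified the graphs to which the proof applies. The theorem allows arbitrary site energies, as Eisenberg and Berkovits [7] emphasized. By continuity it persists above a finite $U_c$, but continuity gives no estimate of $U_c$. The finite-$U$ theorem of Kollar et al. [8] requires an added direct exchange.

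The size of $U_c$ has mostly been studied in clean systems. Kusakabe and Aoki [9] discussed the lower bound of order $tN\ln N$ set by one spin flip. The ferromagnetic polaron picture, tested by White and Affleck [10], suggests the order $tN^2$. Li et al. [11] studied small open arrays numerically, and Hernandez-Cepeda and Ulloa [12] proposed the law $t/U_c\sim L^{-4}$ and related it to algebraic connectivity. To our knowledge, matching bounds on $U_c$ have not been obtained for general geometries or with disorder.

In Sect. II, we reduce $U_c$ to a one-particle problem. In Sect. III, we apply the reduction to clean arrays. In Sect. IV, we determine the effect of random trap depths, and in Sect. V we discuss the consequences. Table I lists the results.

*Table I. Critical repulsion for large arrays. The symbol $\asymp$ means equality up to constant factors.*

| Array | Result |
|---|---|
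| Any locally connected geometry, bounded offsets | $U_c\asymp t^2\Lambda$, with $\Lambda$ from Eq. (2) |
| Any such planar array | $U_c\ge c\,tN^2$ |
| Square, equal depths | $U_c\asymp tN^3$ |
| Square, edge offsets, $W\lesssim t/L$ | $U_c\asymp tN^2$ |
| Square, edge offsets, $t/L\ll W\le t/\sqrt{\ln L}$ | $\ln(U_c/tN^2)\asymp g\sqrt{\ln g}$ |
| Square, edge offsets, $t/\sqrt{\ln L}\le W\le t$ | $U_c\ge tN^2e^{cL}$ |

## II. One hole in a tunnel-coupled tweezer array

### A. Model and one-particle criterion

We place $N-1$ fermions on a connected graph with a set $V$ of $N$ sites:

$$
H=\sum_{\langle xy\rangle,\sigma}t_{xy}(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.})+\sum_xv_x(1-n_x)+U\sum_xn_{x\uparrow}n_{x\downarrow}.\tag{1}
$$

Here $0<t\le t_{xy}\le\tau t$. On bipartite arrays the overall sign of the tunneling is a gauge choice. On other arrays, a particle-hole transformation maps Eq. (1) to $N+1$ atoms with the usual negative tunneling. We write $\kappa=1+(\max v-\min v)/t$.

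**Local connectivity.** We use the following result of Ref. [6]. Take a graph with at least three sites that is non-separable and is not a polygon with more than four sites. Then hole motion connects all configurations with the same number of up spins.

We assume that each bond $e$, together with all neighbors of its ends, lies in an induced subgraph $G_e$ of this type with at most $b$ sites. All degrees then lie between $2$ and $b-1$. For a square array, $G_e$ can be a rectangle and $b=12$. Below, $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $b$ and $\tau$.

**The hole Hamiltonian.** In the sector of maximal spin, $H$ reduces to the $N\times N$ matrix $h$ with $h_{xy}=-t_{xy}$ and $h_{xx}=v_x$. Let $\lambda_0$ be its lowest eigenvalue and $\phi>0$ the normalized eigenvector. Let $\lambda(D)$ be the lowest eigenvalue of $h$ restricted to $D\subset V$, and define

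$$
\Lambda=\max_{\emptyset\ne A\subsetneq V}\frac{|A|}{\lambda(V\setminus A)-\lambda_0}.\tag{2}
$$

Thus $1/\Lambda$ is the smallest energy per site needed to exclude the hole from a region. For real $f$, the eigenvalue equation gives

$$
(\phi f,(h-\lambda_0)\phi f)=\mathcal E(f):=\sum_{\langle xy\rangle}t_{xy}\phi_x\phi_y(f_x-f_y)^2.\tag{3}
$$

Hence $\Lambda$ is the best constant in

$$
|A|\sum_x\phi_x^2f_x^2\le\Lambda\,\mathcal E(f)\qquad\text{whenever }f=0\text{ on }A.\tag{4}
$$

Let $U_c$ be the infimum of the $U\ge0$ for which the ground states form one multiplet of spin $(N-1)/2$. The energy of this multiplet is independent of $U$, and $H$ increases with $U$. The multiplet is therefore the ground space for every $U>U_c$.

**Theorem 1.** *For every locally connected array and all site energies,*

$$
\frac{t^2\Lambda}{b}-C\kappa t\;\le\;U_c\;\le\;C\kappa^{2b}\,t^2\Lambda.\tag{5}
$$

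The lower bound is a rigorous form of the polaron argument. The upper bound shows that no many-body state does parametrically better.

### B. Counting singlets

A state $\psi$ without double occupancy is specified by a spin vector $\phi_x\Psi(x)\in(\mathbb C^2)^{\otimes(V\setminus x)}$ for each hole position $x$. In Tasaki's basis [5], every hole hop has amplitude $-t_{xy}$. Let $T_{xy}$ be the unitary that moves the spin at $x$ to $y$. As in Eq. (3),

$$
\mathcal D(\psi):=\langle\psi|H-\lambda_0|\psi\rangle=\sum_{\langle xy\rangle}t_{xy}\phi_x\phi_y\,d_{xy},\qquad d_{xy}=\|\Psi(x)-T_{xy}\Psi(y)\|^2.
$$

Let $P_e$ project onto a singlet on the bond $e$. It gives zero when the hole lies on $e$.

**Lemma 1.** $\sum_e\|P_e\psi\|^2\le C\kappa^{2b}\Lambda\,\mathcal D(\psi)$.

*Proof.* We first claim that

$$
\|P_e\Psi(x)\|^2\le C\sum_{\langle yz\rangle\subset G_e}d_{yz}\qquad(x\in G_e).\tag{6}
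$$

If the right side vanishes, connectivity makes $\Psi(x)$ symmetric in the spins of $G_e\setminus x$, so the left side vanishes too. Both quadratic forms act trivially on spins outside $G_e$. They are therefore forms on a space of bounded dimension, and only finitely many graphs $G_e$ can occur. This proves Eq. (6).

Fix a set $\mathcal M$ of disjoint bonds. Their projectors commute. For $F\subset\mathcal M$, let $f_F(x)$ be the norm of the component of $\Psi(x)$ whose singlet bonds in $\mathcal M$ are exactly $F$. The function $f_F$ vanishes on the $2|F|$ sites of $F$. Summing Eq. (4) over $F$ gives

$$
2\sum_{e\in\mathcal M}\|P_e\psi\|^2=\sum_F2|F|\sum_x\phi_x^2f_F(x)^2\le\Lambda\sum_F\mathcal E(f_F).\tag{7}
$$

To bound the right side, fix a bond $xy$. Remove from $\mathcal M$ the bonds that touch $x$ or $y$, and define $\tilde f_F(x)$ and $\tilde f_F(y)$ from the remaining ones. Set $\tilde f_F=0$ if $F$ contains a removed bond. Since $T_{xy}$ intertwines the remaining projectors,

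$$
\sum_F[\tilde f_F(x)-\tilde f_F(y)]^2\le d_{xy}.
$$

With the hole at $x$, the only removed bond that can hold a singlet is a bond $e_y$ containing $y$ but not $x$. Define $e_x$ in the same way, and omit the corresponding terms when these bonds do not exist. For a set $F$ of remaining bonds, $\tilde f_F(x)^2=f_F(x)^2+f_{F\cup\{e_y\}}(x)^2$. Therefore

$$
\sum_F[f_F(x)-\tilde f_F(x)]^2\le2\|P_{e_y}\Psi(x)\|^2,
$$

and the triangle inequality yields

$$
\sum_F[f_F(x)-f_F(y)]^2\le3d_{xy}+6\|P_{e_y}\Psi(x)\|^2+6\|P_{e_x}\Psi(y)\|^2.\tag{8}
$$

Equation (6) applies to the last two terms.

For neighboring sites, $t\phi_y\le(v_x-\lambda_0)\phi_x$ and $\lambda_0\ge\min v-b\tau t$, so $\phi_y/\phi_x\le b\tau\kappa$. The weights $t_{xy}\phi_x\phi_y$ thus vary by at most a factor $C\kappa^{2b}$ within any $G_e$. Also, each bond lies in at most $C$ of the subgraphs $G_e$. Summing Eq. (8) with these weights gives $\sum_F\mathcal E(f_F)\le C\kappa^{2b}\mathcal D(\psi)$.

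The bonds can be divided into at most $2b$ sets $\mathcal M$, so Eq. (7) proves the lemma. ∎

### C. Finite repulsion

**Proof of the upper bound in Theorem 1.** Shift $v$ so that $\min v=0$, and let $\Pi$ project onto states with double occupancy.

A hop across $e$ that creates a doublon acts only on the singlet. It contributes $2t_e^2\|P_e\psi\|^2$ to the squared norm in each direction. A configuration with one doublon and two holes can be reached by at most two directed hops. Hence

$$
\|\Pi H\psi\|^2\le8\tau^2t^2\sum_e\|P_e\psi\|^2.\tag{9}
$$

The $U$-independent part of $H-\lambda_0$ has norm at most $C\kappa tN$. Taking $V\setminus A$ to be one site with $v_x=0$ shows that $\Lambda\ge(N-1)/(b\tau t)$. So $U\ge C\kappa^{2b}t^2\Lambda$, with $C$ large, implies $\Pi(H-\lambda_0)\Pi\ge(U/2)\Pi$.

Write an arbitrary state as $\Phi=\psi+\chi$ with $\chi=\Pi\Phi$. Completing a square, and then using Eq. (9) and Lemma 1, we find for large enough $C$

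$$
\langle\Phi|H-\lambda_0|\Phi\rangle\ge\mathcal D(\psi)-\frac4U\|\Pi H\psi\|^2+\frac U4\|\chi\|^2\ge\frac12\mathcal D(\psi)+\frac U4\|\chi\|^2.
$$

A ground state therefore has $\chi=0$ and $\mathcal D(\psi)=0$.

By Lemma 1, $\Psi(x)$ is then symmetric under exchange along each bond that avoids $x$. By the argument for Eq. (6), it is also symmetric in the neighbors of $x$. Every component of $V\setminus x$ contains such a neighbor, so $\Psi(x)$ is totally symmetric and the spin is maximal. There is one multiplet because $\lambda_0$ is simple.

**Proof of the lower bound in Theorem 1.** Let $A$ attain the maximum in Eq. (2). Choose $A'\subset A$ with no two sites adjacent and $|A'|\ge|A|/b$. Put down spins on $A'$ and up spins elsewhere, and put the hole in the normalized ground state $u$ of $h$ on $V\setminus A$. This state $\psi$ has $\mathcal D(\psi)=|A|/\Lambda$.

Let $\chi=\Pi H\psi$. For each $a\in A'$ and $x\notin A$, choose a neighbor $y\ne x$ of $a$. The hop $a\to y$ gives a configuration with holes at $a$ and $x$ and amplitude $\pm t_{ay}u_x$. No other hop contributes to it, because the hole of $\psi$ never lies at $a$. These configurations are distinct, so $\|\chi\|^2\ge t^2|A|/b$.

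Within the one-doublon sector, each configuration couples to at most $C$ others. Thus $\langle\chi|H-\lambda_0|\chi\rangle\le(U+C\kappa t)\|\chi\|^2$. For $\Phi=\psi-\chi/(U+C\kappa t)$ we obtain

$$
\langle\Phi|H-\lambda_0|\Phi\rangle\le\frac{|A|}{\Lambda}-\frac{t^2|A|}{b(U+C\kappa t)}.
$$

This is negative when $0\le U<t^2\Lambda/b-C\kappa t$. ∎

## III. Array geometry and edge offsets

From here on we set $t=1$ in the proofs.

**A limit for planar arrays.** Suppose that the sites lie in a plane at mutual distance at least one, and that the bond lengths are bounded. Then, for large $N$ and any $v$,

$$
\Lambda\ge cN^2,\tag{10}
$$

where $c$ also depends on the largest bond length.

To prove this, take the $1/8$ and $7/8$ quantiles of both coordinates. They bound a rectangle with at least $N/2$ sites, so one of its sides is at least $c\sqrt N$. There are thus two sets of at least $N/8$ sites separated by a strip of that width.

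Let $\theta$ rise linearly from $0$ to $\pi/2$ across the strip and be constant on either side. Adding Eq. (4) for $f=\sin\theta$ and $f=\cos\theta$ gives $N/8\le C\Lambda/N$, as claimed.

**Square arrays.** On a rectangle, let $\langle f\rangle$ be the site average, $\|f\|_p=\langle|f|^p\rangle^{1/p}$, and $I(f)=\sum_e(\nabla_ef)^2$, where $\nabla_e f$ is the difference along the bond $e$. We use the Sobolev and Moser-Trudinger [13] inequalities in the forms

$$
\Big(\sum_x|f_x-\langle f\rangle|^2\Big)^{1/2}\le C\sum_e|\nabla_ef|,\tag{11}
$$

$$
\Big(\sum_x|f_x-\langle f\rangle|^4\Big)^{1/4}\le C\Big(\sum_e|\nabla_ef|^{4/3}\Big)^{3/4},\tag{12}
$$

$$
\big\langle e^{4|f-\langle f\rangle|}\big\rangle\le Ce^{CI(f)}.\tag{13}
$$

They hold uniformly on rectangles of bounded aspect ratio, and follow from their continuum versions by interpolation.

On the $L\times L$ array, Eq. (12) and Hölder's inequality give $\|f-\langle f\rangle\|_4^2\le C\|1/\phi\|_4^2\,\mathcal E(f)$. If $f$ vanishes on $A$, then $(|A|/N)\langle f\rangle^2\le\|f-\langle f\rangle\|_4^2$. It follows that $(|A|/N)\langle\phi^2f^2\rangle\le4\|\phi\|_4^2\|f-\langle f\rangle\|_4^2$, and so

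$$
\Lambda\le CN^2\,\|\phi\|_4^2\,\|1/\phi\|_4^2.\tag{14}
$$

**Compensated edges.** Take $v_x=t\deg(x)$. This raises the atomic level of each edge tweezer by $t$, and of each corner tweezer by $2t$. Then $\phi$ is constant, and Eqs. (5), (10) and (14) give $U_c\asymp tN^2$.

**Equal depths.** For $v=0$ we have $\phi_x\asymp ij/L^3$, where $i=\min(x_1,L+1-x_1)$ and $j=\min(x_2,L+1-x_2)$. In Eq. (4), take $f=0$ at one corner and $f=1$ elsewhere. This gives $\Lambda\ge cL^6$.

For the converse, give each bond the resistance $1/(\phi_x\phi_y)$. If $i\le j$, join $x$ to a fixed central site by increasing $i$ up to $j$ and then following a diagonal staircase. This path has resistance $R_x\le CL^6/(ij^2)$. The case $j<i$ is symmetric.

The Cauchy-Schwarz inequality gives $(f_x-f_a)^2\le2(R_x+R_a)\mathcal E(f)$. Multiplying by $\phi_x^2$ and summing over $x\in V$ and $a\in A$, we get

$$
\Lambda\le2\sum_{a\in V}R_a+2N\sum_x\phi_x^2R_x\le CL^6+CL^5.
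$$

Thus $U_c\asymp tN^3$. The $L^{-4}$ law inferred from small open arrays [12] must cross over to $L^{-6}$, because the hole rarely visits the corners.

## IV. Disorder of the tweezer depths

### A. The tolerance

Consider the compensated square array with $v_x=t\deg(x)+\xi_x$. The errors $\xi_x$ are independent centered Gaussians of standard deviation $W$. Define

$$
g=WL/t,\qquad\Gamma=g\sqrt{\ln(2+g)}.
$$

**Theorem 2.** *There is an absolute $c>0$ such that, for each $\varepsilon\in(0,1)$, the following holds with suitable constants $C_\varepsilon$ and $L_\varepsilon$. If $L\ge L_\varepsilon$ and $0\le W\le t/\sqrt{\ln L}$, then with probability at least $1-\varepsilon$,*

$$
c\,\Gamma-C_\varepsilon\;\le\;\ln\frac{U_c}{tN^2}\;\le\;C_\varepsilon(1+\Gamma).\tag{15}
$$

*If instead $t/\sqrt{\ln L}\le W\le t$, then $U_c\ge tN^2e^{cL}$ with probability at least $1-\varepsilon$.*

In particular, for $W\le t$, the ratio $U_c/tN^2$ stays bounded in probability as $L\to\infty$ if and only if $W=O(t/L)$.

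Here $h=-\Delta+\xi$, where $\Delta$ is the graph Laplacian. The factor $\sqrt{\ln g}$ reflects the logarithmic depth of the lowest level of the continuum Anderson Hamiltonian, found by Chouk and van Zuijlen [14]. We need control of the eigenfunction on the lattice, uniformly in $W$ and $L$, and we prove this directly.

With probability at least $1-\varepsilon/2$ we have $\kappa\le3+C_\varepsilon W\sqrt{\ln L}$. By Theorem 1, it is enough to prove the corresponding bounds on $\Lambda/N^2$.

**Division into cells.** For an integer $r\le L$ and $i\in\mathbb Z^2$, set

$$
\chi_i(x)=\vartheta(x_1/r-i_1)\,\vartheta(x_2/r-i_2),
$$

where $\vartheta(s)=\cos(\pi s/2)$ for $|s|\le1$ and is zero otherwise. Then $\sum_i\chi_i^2=1$. We call the nonempty supports $B_i\subset V$ cells. They have sides less than $2r$ and fall into four classes of disjoint cells.

Let $\omega_i=\lambda(B_i)$. The standard localization identity

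$$
(f,hf)=\sum_i(\chi_if,h\chi_if)-\sum_{\langle xy\rangle}f_xf_y\sum_i[\chi_i(x)-\chi_i(y)]^2
$$

gives, for an absolute constant $C_1$,

$$
(f,hf)\ge\sum_i\Big(\omega_i-\frac{C_1}{r^2}\Big)\sum_x\chi_i(x)^2f_x^2.\tag{16}
$$

### B. Removing the disorder from one patch

On a square $Q$ of side $\ell\ge2$, let $h_Q=-\Delta_Q+\xi$, using only the bonds inside $Q$. We adapt the exponential transformation of Hairer and Labbé [15], which Mouzard and Ouhabaz [16] applied to quadratic forms. For a random variable we write $\|Z\|_{L^p}=(\mathbb E|Z|^p)^{1/p}$.

**Lemma 2.** *There are a number $e_*=e_*(W,\ell)$, a random variable $Z\ge0$ and a random positive function $\rho$ on $Q$ with the following properties. First, $\|Z\|_{L^p}\le CW\ell\sqrt p$ for all $p\ge2$. Second, if $Z\le z$, then $|\ln\rho|\le z$, and for every real $f$,*

$$
-C_z\|f\|_2^2\le(\rho f,(h_Q-e_*)\rho f)\le C_z\big[I(f)+\|f\|_2^2\big].\tag{17}
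$$

*Here $C_z$ depends only on $z$, and $\|f\|_2^2=\ell^{-2}\sum_Qf^2$.*

*Proof.* Solve $\Delta_QY=\xi-\langle\xi\rangle$ with $\langle Y\rangle=0$. Put

$$
\rho=e^Y,\qquad\eta_x=\tfrac12\sum_{y\sim x}(Y_y-Y_x)^2,\qquad M=\max_e|\nabla_eY|.
$$

Direct expansion gives

$$
(\rho f,h_Q\rho f)=\sum_{\langle xy\rangle}\rho_x\rho_y(f_x-f_y)^2+\sum_xw_x\rho_x^2f_x^2,\tag{18}
$$

$$
w=h_Q\rho/\rho=\langle\xi\rangle-\eta+O(M^3e^M).
$$

We will show that $\eta$ acts almost as a constant.

Halve both sides of $Q$ repeatedly, as evenly as possible, until single sites remain. The blocks of level $j$ have sides comparable to $s=\ell2^{-j}$. Let $[f]_j$ be the function obtained by averaging $f$ over each of these blocks.

**Moments of $Y$.** The normalized eigenfunctions of $-\Delta_Q$ are

$$
u_k(x)=\alpha_k\cos k_1(x_1-\tfrac12)\cos k_2(x_2-\tfrac12),\qquad k\in\tfrac\pi\ell\{0,\dots,\ell-1\}^2.
$$

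Here $\alpha_k\le2/\ell$, and the eigenvalues satisfy $\mu_k\asymp|k|^2$. We have $Y=-\sum_{k\ne0}\xi_ku_k/\mu_k$, with independent Gaussian $\xi_k$ of variance $W^2$. For $|x-y|\le Cs$,

$$
\mathbb E(Y_x-Y_y)^2\le\frac{CW^2}{\ell^2}\sum_{k\ne0}\frac{\min(1,s^2|k|^2)}{|k|^4}\le CW^2s^2(1+j).
$$

The largest modulus of $n$ centered Gaussians, each of standard deviation at most $\sigma$, has $L^p$ norm at most $C\sigma\sqrt{p+\ln n}$. There are at most $4^j$ blocks at level $j$. With $S=\sum_{j\ge1}2^{j/2}\max|[Y]_j-[Y]_{j-1}|$, it follows that

$$
\|S\|_{L^p}\le CW\ell\sqrt p,\qquad\|M\|_{L^p}\le CW\sqrt p\,\ln(2\ell).\tag{19}
$$

By telescoping, $|Y-[Y]_j|\le2^{-j/2}S$, and in particular $|Y|\le S$.

**Moments of $\eta$.** Let $\eta_B$ be the average of $\eta$ over a block $B$ of level $j$. A horizontal difference of $u_k$ equals

$$
-2\alpha_k\sin(k_1/2)\sin(k_1x_1)\cos k_2(x_2-\tfrac12).
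$$

This vanishes for $x_1=0$ and $x_1=\ell$, so it also accounts for missing boundary bonds. On averaging over $B$, each squared oscillating factor becomes $\tfrac12+O(\nu(k_a))$ for $a=1,2$, where $\nu(q)=\min\{1,1/(s\sin q)\}$.

Set $\eta_*=W^2\sum_{k\ne0}\alpha_k^2/(4\mu_k)$. Using symmetry and summing first over $k_2$, we obtain

$$
|\mathbb E\eta_B-\eta_*|\le\frac{CW^2}{\ell^2}\sum_{k\ne0}\frac{\nu(k_1)}{|k|^2}\le CW^2\Big[1+\sum_{n=1}^{\ell-1}\frac{\nu(\pi n/\ell)}n\Big]\le CW^2(1+j).
$$

For the variance, write $\eta_B=\sum_ea_e(\nabla_eY)^2$, where $0\le a_e\le1/|B|$ and $\sum_ea_e\le2$. Wick's formula gives $\operatorname{Var}\eta_B=2\sum_{e,e'}a_ea_{e'}K_{ee'}^2$, with

$$
K_{ee'}=W^2\sum_{k\ne0}\mu_k^{-2}\,\nabla_eu_k\,\nabla_{e'}u_k.
$$

The modes with $|k|\le1/s$ contribute at most $CW^2(1+j)$ to the modulus of each entry. For the remaining part $K^>$, the identity $\sum_e\nabla_eu_k\nabla_eu_{k'}=\mu_k\delta_{kk'}$ gives

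$$
\sum_{e'}(K^>_{ee'})^2\le\frac{CW^4}{\ell^2}\sum_{|k|>1/s}|k|^{-4}\le CW^4s^2.
$$

Since $|B|\ge cs^2$, we conclude that $\|\eta_B-\eta_*\|_{L^2}\le CW^2(1+j)$.

A polynomial $X$ of degree two in Gaussian variables obeys $\|X\|_{L^p}\le(p-1)\|X\|_{L^2}$ [17]. By Minkowski's inequality, $S'=\sum_{j\ge0}2^{-j/2}\|[\eta-\eta_*]_j\|_2$ then satisfies

$$
\|S'\|_{L^p}\le CW^2p.\tag{20}
$$

We now define

$$
e_*=-\eta_*,\qquad Z=S+\ell\sqrt{S'}+\ell^2|\langle\xi\rangle|+\ell^{2/3}M.
$$

The average $\langle\xi\rangle$ has standard deviation $W/\ell$, so Eqs. (19) and (20) give the stated moments of $Z$.

**The form bound.** Assume $Z\le z$. Equation (11), applied to $f^2$ on a block, gives

$$
\sum_B(f^2-[f^2]_j)^2\le C\Big(\sum_Bf^2\Big)\sum_{e\subset B}(\nabla_ef)^2.
$$

For $j=0$ this implies $\|f\|_4^2\le\|f\|_2^2+C\|f\|_2I(f)^{1/2}$. For general $j$ we use $\sum_Bf^2\le C2^{-j}\ell^2\|f\|_4^2$ and sum over blocks, which gives

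$$
\|f^2-[f^2]_j\|_2\le C2^{-j/2}\|f\|_4I(f)^{1/2}.
$$

Within a block, $\rho^2$ varies by at most $C_z2^{-j/2}$. So $F=\rho^2f^2$ satisfies

$$
\|F-[F]_j\|_2\le C_z2^{-j/2}X,\qquad X=\|f\|_4^2+\|f\|_4I(f)^{1/2}.
$$

Expanding $F=\langle F\rangle+\sum_{j\ge1}([F]_j-[F]_{j-1})$, we find

$$
\Big|\sum_Q(\eta-\eta_*)F\Big|\le C_z\ell^2S'X\le C_zX.
$$

By the $j=0$ estimate and Young's inequality, $X\le\delta I(f)+C_\delta\|f\|_2^2$ for every $\delta>0$. The other terms of $w-e_*$ are at most $C_z/\ell^2$ in modulus. The first term of Eq. (18) lies between $e^{-2z}I(f)$ and $e^{2z}I(f)$. Choosing $\delta$ small proves Eq. (17). ∎

### C. A sufficient repulsion

Assume $W\le1/\sqrt{\ln L}$, and choose

$$
r=\min\Big\{L,\Big\lceil\frac1{W\sqrt{\ln(2+g)}}\Big\rceil\Big\},\qquad\ell=\min\{L,6r+1\},
$$

with $r=L$ if $W=0$. Then $W\ell\sqrt{\ln(2+g)}\le C$ and $L/r\le1+\Gamma$.

For each cell, choose a square $Q_i\subset V$ of side $\ell$ that contains all sites within distance $3r$ of the point $ri$. Distances here are in the maximum norm. Apply Lemma 2 to each $Q_i$.

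There are $n\le C(2+g)^3$ cells. With $p=2+\ln(2+g)$,

$$
\mathbb E\max_iZ_i\le Cn^{1/p}W\ell\sqrt p\le C.
$$

With probability at least $1-\varepsilon/2$, all $Z_i$ are therefore at most $z=C/\varepsilon$. We work on this event.

The form of $h$ dominates that of $h_{Q_i}$ on functions supported in $Q_i$. Equations (17) and (16) thus give

$$
\lambda_0\ge e_*-C_z/r^2.\tag{21}
$$

Let $R_i$ be the rectangle of sites within distance $2r$ of $ri$. Let $\zeta_i$ equal one on $R_i$ and fall linearly to zero at distance $3r$. The forms of $h$ and $h_{Q_i}$ agree on $\rho_i\zeta_i$, and $I(\zeta_i)\le C$. By Eqs. (3), (17) and (21),

$$
\mathcal E(\rho_i\zeta_i/\phi)\le C_z.
$$

Put $y_i=\ln(\phi/\rho_i)$. A bond $e$ inside $R_i$ contributes at least $4e^{-2z}\sinh^2(\nabla_ey_i/2)$ to the left side, and all other bonds contribute nonnegative amounts. Hence $\sum_{e\subset R_i}(\nabla_ey_i)^2\le C_z$.

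Let $m_i$ be the average of $y_i$ over $R_i$. Equation (13) and $|\ln\rho_i|\le z$ give

$$
\big\langle e^{4|\ln\phi-m_i|}\big\rangle_{R_i}\le C_z.
$$

Neighboring rectangles share a fixed fraction of their sites. Jensen's inequality on the overlap shows that their values $m_i$ differ by at most $C_z$. Any two rectangles are joined by at most $CL/r$ such steps.

The rectangles cover $V$ with bounded overlap, so $\|\phi\|_4\|1/\phi\|_4\le e^{C_zL/r}$. Equation (14) now gives the upper bound in Eq. (15).

### D. A necessary repulsion

Let $W\le1$. If $g$ is below a threshold that depends on $\varepsilon$, Eq. (10) suffices. For larger $g$, set

$$
r=\Big\lceil\frac{K_0}{W\sqrt{\ln g}}\Big\rceil,\qquad\delta=\frac{C_1+5}{r^2},
$$

where $K_0$ is a large absolute constant. Then $L/r\ge c\min(\Gamma,L)\ge cg$ and $(L/r)^2\le g^3$. The number of cells satisfies $g^{1/4}<n\le g^3$.

**One half of the array has a small gap.** For any $D$, the eigenvalue $\lambda(D)$ is the average of $\xi$ over $D$ plus a function of the deviations from that average. These two parts are independent. So $\lambda(D)$ has a density bounded by $\sqrt{|D|}/W$.

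Apply this to two disjoint mirror-image halves of $V$. With probability at least $1-2/g$, their lowest eigenvalues differ by at least $L^{-2}$. Both are at least $\lambda_0$. We may then assume

$$
\lambda(\{x_1\le L/2\})\ge\lambda_0+L^{-2},\tag{22}
$$

since otherwise the argument below is run from the opposite side.

**Few cells are resonant.** Choose $E_0$ so that $\sum_i\mathbb P(\omega_i\le E_0)=g^{1/4}$. One of the four classes carries at least a quarter of this sum, and its cells are independent. With probability at least $1-\exp(-g^{1/4}/4)$ we therefore have $\lambda_0\le E_0$.

Call a cell resonant if $\omega_i\le E_0+\delta$. Subtracting $\delta$ from every $\xi_x$ in $B_i$ lowers $\omega_i$ by exactly $\delta$. In units of $W$, this Gaussian shift has length

$$
\beta_i=\frac{\delta\sqrt{|B_i|}}W\le\frac{2(C_1+5)\sqrt{\ln g}}{K_0}.
$$

Its likelihood ratio has $L^{20}$ norm $e^{19\beta_i^2/2}$, which is at most $g^{1/10}$ for large $K_0$. Applying Hölder's inequality to each probability and then to the sum gives

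$$
\sum_i\mathbb P(B_i\text{ is resonant})\le g^{1/10}\sum_i\mathbb P(\omega_i\le E_0)^{19/20}\le g^{1/10}n^{1/20}g^{1/4}\le g^{1/2}.
$$

With probability at least $1-g^{-1/4}$, at most $g^{3/4}$ cells are resonant. For large $g$, the three events just described hold together with probability at least $1-\varepsilon/2$.

**Decay of the hole density.** Divide the array into slabs $(s-1)r<x_1\le sr$. Let $a_s$ be the weight of $\phi^2$ in slab $s$, and let $p_s=\sum_{s'\le s}a_{s'}$. Call a slab free if no resonant cell meets it.

Suppose that slabs $s-1$, $s$ and $s+1$ are free. Let $f$ equal one on slab $s$ and fall to zero with slope $1/r$ across its two neighbors. Equation (16), applied to $\phi f$, gives

$$
5r^{-2}a_s\le\mathcal E(f)\le r^{-2}(a_{s-1}+a_s+a_{s+1}).
$$

Hence $a_s\le\tfrac12\max(a_{s-1},a_{s+1})$. Let $q=\lceil5\log_2g\rceil$. If the $2q+2$ slabs from $s-1-q$ to $s+q$ are all free, iteration gives

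$$
a_{s-1}+a_s\le2^{1-q}p_{s+q}.
$$

Suppose that this group of slabs also lies in the left half. Take $f=1$ for $x_1\le(s-1)r$, falling linearly to zero at $x_1=sr$. Equation (22) gives $L^{-2}p_{s-1}\le r^{-2}(a_{s-1}+a_s)$. Therefore

$$
p_{s-1}\le2^{1-q}(L/r)^2\,p_{s+q}\le p_{s+q}/g.\tag{23}
$$

The region $L/4<x_1\le L/2$ contains at least $cL/(r\ln g)$ disjoint groups. This number is at least $cg/\ln g$. Each resonant cell meets at most two groups, so for large $g$ at least half of the groups are free.

Since $p_s$ is monotone, the factors in Eq. (23) multiply:

$$
\sum_{x_1\le L/4}\phi_x^2\le g^{-cL/(r\ln g)}=e^{-cL/r}.
$$

Finally, take $A=\{x_1\le L/8\}$. Let $f$ vanish on $A$, rise linearly to one at $x_1=\lfloor L/4\rfloor$, and equal one beyond. Then $\mathcal E(f)\le CL^{-2}e^{-cL/r}$ and $\sum\phi^2f^2\ge1/2$. Equation (4) yields

$$
\Lambda\ge cN^2\exp[c\min(\Gamma,L)].
$$

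For large $L$, we have $\Gamma\le2L$ when $W\le1/\sqrt{\ln L}$, and $\Gamma\ge L/2$ otherwise. This proves both lower bounds and completes the proof of Theorem 2. ∎

## V. Summary and outlook

We have shown that the Nagaoka threshold of a tweezer array is set by the cheapest way to exclude the hole from a region. The criterion involves only an $N\times N$ matrix. It covers irregular geometries, unequal tunneling and site offsets.

Two design rules follow. First, single-site control is valuable, since edge offsets of order $t$ reduce the required repulsion in a square array by a factor of order $N$. Second, keeping the disorder below the tunneling is not enough. With the parameters of Ref. [1], $t$ is about 0.4% of the trap depth, so the relevant scale of relative depth errors is $0.4\%/L$. A larger repulsion does overcome larger errors, as anticipated in Ref. [3], but at any fixed ratio $0<W/t\le1$ it must be exponentially large in $L$.

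These are scaling laws for the saturated ground state of the single-band model, and we have not optimized the constants. They do not rule out local ferromagnetic correlations around the hole at much smaller $U$. The exact coefficient of $g\sqrt{\ln g}$, the effect of spatially correlated errors, and the case of several holes with disorder are natural next questions.

## References

[1] B. M. Spar et al., Phys. Rev. Lett. **128**, 223202 (2022).

[2] Z. Z. Yan et al., Phys. Rev. Lett. **129**, 123201 (2022).

[3] S. Zhu, Y. Long, W. Gou, M. Pu, and X. Luo, *Tunnel-coupled optical microtraps for ultracold atoms*, arXiv:2307.02116.

[4] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[5] H. Tasaki, Phys. Rev. B **40**, 9192 (1989); Prog. Theor. Phys. **99**, 489 (1998).

[6] E. Bobrow, K. Stubis, and Y. Li, *Exact results on itinerant ferromagnetism and the 15-puzzle problem*, arXiv:1804.02347.

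[7] E. Eisenberg and R. Berkovits, *Disorder induced ferromagnetism in restricted geometries*, arXiv:cond-mat/9812264.

[8] M. Kollar, R. Strack, and D. Vollhardt, *Ferromagnetism in correlated electron systems: Generalization of Nagaoka's theorem*, arXiv:cond-mat/9511060.

[9] K. Kusakabe and H. Aoki, *Scaling properties of the ferromagnetic state in the Hubbard model*, arXiv:cond-mat/9407036.

[10] S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001).

[11] Y. Li, K. Liu, and G. W. Bryant, *Nagaoka ferromagnetism in 3×3 arrays and beyond* (2024).

[12] N. Hernandez-Cepeda and S. E. Ulloa, *Optimal array geometries for kinetic magnetism and Nagaoka polarons*, arXiv:2512.16834.

[13] N. S. Trudinger, J. Math. Mech. **17**, 473 (1967); J. Moser, Indiana Univ. Math. J. **20**, 1077 (1971).

[14] K. Chouk and W. van Zuijlen, *Asymptotics of the eigenvalues of the Anderson Hamiltonian with white noise potential in two dimensions*, arXiv:1907.01352.

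[15] M. Hairer and C. Labbé, Electron. Commun. Probab. **20**, no. 43 (2015).

[16] A. Mouzard and E. M. Ouhabaz, *A simple construction of the Anderson operator via its quadratic form in dimensions two and three*, arXiv:2309.02821.

[17] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.
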